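# The sharp growth condition for large annuli in escaping Fatou components of meromorphic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng and Wu extended the Bergweiler–Rippon–Stallard theory of multiply connected wandering domains to meromorphic functions whose logarithmic maximum modulus falls short of $T(r,f)$ by a relative error $O(1/\log r)$. We determine exactly how large a non-increasing error $\varepsilon(r)$ can be. For Fatou components whose orbits contain annuli $A(r_k,r_k^\sigma)$ with $\sigma>1$ and $r_k\to\infty$, their conclusions hold if and only if
$$\int^\infty\frac{\varepsilon(r)\,dr}{r\log r\sqrt{\log\log r}}<\infty .$$
If the annuli are only assumed to have unbounded moduli, the exact condition is $\varepsilon(r)=O(1/\log r)$. Both sufficiency statements follow from one quantitative theorem, which contains that of Zheng and Wu.

## 1. Introduction

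Throughout, $f$ is a transcendental meromorphic function with Fatou set $F(f)$ and Julia set $J(f)$. For a Fatou component $U$, let $U_n$ be the component containing $f^n(U)$. We call $U$ *escaping* if $f^n\to\infty$ on $U$. We write $A(r,R)=\{r<|z|<R\}$ and use the standard notation $M(r,f)$, $m(r,f)$, $n(r,f)$, $N(r,f)$, $T(r,f)$, $\delta(\infty,f)$ of [H]. For escaping $U$ and $z_0\in U$, put
$$h_n(z)=\frac{\log|f^n(z)|}{\log|f^n(z_0)|}.$$

We say that $U$ has **property (P)** if the following hold.

* **(P1)** $U$ is an escaping wandering domain and every $U_n$ is bounded.
* **(P2)** For every $z_0\in U$, the sequence $h_n$ converges locally uniformly on $U$ to a non-constant positive harmonic function.
* **(P3)** For every $z_0\in U$ and every neighbourhood $V\subset U$ of $z_0$, there is $\alpha\in(0,1)$ such that
$$f^n(V)\supset A(|f^n(z_0)|^{1-\alpha},|f^n(z_0)|^{1+\alpha})$$
for large $n$. Moreover, there is $\tau>1$ such that, for large $n$, $f^n(V)$ contains annuli $A_n=A(r_n,R_n)$ with $R_n\ge r_n^\tau\to\infty$ and $A_{n+1}\subset f(A_n)$.

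### Previous results

Bergweiler, Rippon and Stallard [BRS] introduced the limit of $h_n$. Building on work of Baker [B] and Zheng [Z1], they developed this description for all multiply connected Fatou components of entire functions. Zheng [Z2] obtained large annuli for some functions with infinitely many poles. The best general result I know is the following.

**Theorem (Zheng–Wu [ZW, Theorem 2]).** *Suppose that, for some $C\ge1$ and $c>0$,*
$$\log M(Cr,f)\ge\Big(1-\frac c{\log r}\Big)T(r,f)\quad\text{for large } r. \tag{1}$$
*Then there is $K'$ such that $U$ has property (P) whenever some $f^m(U)$ contains $A(r,K'r)$ with $r$ sufficiently large.*

Their Question A asks the following. Suppose the orbit of an escaping component $U$ contains annuli $A(r_k,R_k)$ with $r_k\to\infty$ and $R_k/r_k\to\infty$. Must $|f^n(a)/f^n(b)|$ be unbounded for some $a,b\in U$? Under (1) the answer is yes. In [ZW, Theorem 1] they give a counterexample in general, using Runge's theorem and with no control of the growth of $f$.

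Later work on multiply connected wandering domains of meromorphic functions treats internal hyperbolic dynamics [F, FR] and possible shapes [MRW]; see also the survey [DN]. I know of no improvement of the rate in (1).

### New results

A *gauge* is a non-increasing function $\varepsilon:(1,\infty)\to(0,\frac12]$. Explicit formulas for gauges are meant for large $r$. Consider the condition
$$\sup_{r\le|z|\le r^{1+\varepsilon(r)}}\log|f(z)|\ \ge\ (1-\varepsilon(r))\,T(r,f)\quad\text{for large } r. \tag{H}$$
It follows from $\log M(r,f)\ge(1-\varepsilon(r))T(r,f)$, and hence from
$$N(r,f)\le\varepsilon(r)\,T(r,f)\quad\text{for large } r. \tag{N}$$
The critical condition on the gauge is
$$\int^\infty\frac{\varepsilon(r)\,dr}{r\log r\,\sqrt{\log\log r}}<\infty. \tag{I}$$
The substitution $r=\exp\exp(s^2)$ shows that (I) is equivalent to $\sum_j\varepsilon(\exp\exp(j^2))<\infty$. Under (I), the function
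$$E(r)=\sum_{j=0}^\infty\varepsilon\big(r^{\exp(j^2)}\big)\qquad(r\ge e)$$
is finite and non-increasing, and it tends to $0$ by dominated convergence.

**Theorem A.** *There is an absolute constant $K$ with the following property. Let $f$ satisfy (H) for a gauge satisfying (I). Then there is $R_0$ such that a Fatou component $U$ has property (P) whenever*
$$U_m\supset A\big(r,\,Kr^{1+100E(r)}\big)\quad\text{for some } m\ge0 \text{ and some } r\ge R_0 .$$

Condition (1) implies (H) with $\varepsilon(r)=\max\{c,\log C\}/\log r$. For this gauge $r^{E(r)}$ is bounded, so Theorem A contains the Zheng–Wu theorem. It also allows errors as large as $(\log\log r)^{-\gamma}$ for any $\gamma>1/2$.

The next two theorems show that (I) cannot be weakened, and that larger errors do require wider annuli.

**Theorem B.** *Let $\varepsilon$ be a gauge for which (I) fails, and let $\sigma>1$. There is a function $f$ satisfying (N) with an escaping wandering domain $U$ such that $f^n(U)\supset A(r_n,r_n^\sigma)$ for all $n$, where $r_n\to\infty$, and (P2) fails. We can arrange either that (a) $h_n\to1$ on $U$, or that (b) $h_n$ diverges at some point of $U$.*

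**Theorem C.** *Let $\varepsilon$ be a gauge with $\limsup_{r\to\infty}\varepsilon(r)\log r=\infty$. There is a function $f$ satisfying (N) with an escaping wandering domain $U$ such that, for all $n$,*
$$f^n(U)\supset A(r_n,R_n),\qquad R_n=r_n^{1+\varepsilon(r_n^4)/64},\qquad r_n\to\infty,\quad R_n/r_n\to\infty,$$
*but $|f^n(a)/f^n(b)|$ is bounded as $n\to\infty$ for all $a,b\in U$.*

**Corollary.** *Fix a gauge $\varepsilon$, and consider the class of functions satisfying (H), or the class satisfying (N).*

1. *The statement "every Fatou component whose orbit contains annuli $A(r_k,r_k^\sigma)$, with $\sigma>1$ fixed and $r_k\to\infty$, has property (P)" holds throughout the class if and only if (I) holds.*
2. *Question A has a positive answer throughout the class if and only if $\varepsilon(r)=O(1/\log r)$.*

The corollary is immediate from Theorems A–C, since (P2) gives unbounded ratios. For $\varepsilon(r)=(\log r)^{-\gamma}$ with $0<\gamma<1$, Theorem C also shows that the modulus of the annulus in Theorem A is optimal up to a constant factor. I do not claim this for every gauge.

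The proof of Theorem A uses the following result, which needs no growth hypothesis.

**Theorem D.** *Let $U$ be any escaping Fatou component of any transcendental meromorphic function. If $h$ is a non-constant subsequential limit of $(h_n)$, then every subsequential limit has the form $1+\lambda(h-1)$ with $\lambda\in\mathbb R$.*

Our construction method also answers Question B of [ZW].

**Theorem E.** *There is a function $f$ with $\delta(\infty,f)=0$ that has a doubly connected escaping wandering domain with uniformly perfect boundary.*

**Method.** As in [BRS, Z2, ZW], we build a chain of annuli, each covered by the image of the previous one. A single step can lose relative width of order $\varepsilon$. The new point is that poles which lower the outer edge at one step also lower the inner edge at the next. The losses therefore telescope, except where the slope of $T$ as a function of $\log r$ increases. Such increases speed up the orbit, and this trade-off produces the factor $\sqrt{\log\log r}$.

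We write $\mathcal A[a,b]=\{z:a\le\log|z|\le b\}$.

## 2. Escaping components

By Hurwitz's theorem, a Fatou component is escaping as soon as one orbit starting in it tends to $\infty$.

Let $U$ be escaping, let $z_0\in U$, and put $L_n=\log|f^n(z_0)|$. On each domain $V\Subset U$, the function $h_n$ is positive and harmonic for large $n$. Also $h_n(z_0)=1$. By Harnack's inequality, the $h_n$ are eventually bounded above and below by positive constants on each compact set. Every subsequence therefore has a further subsequence converging locally uniformly to a positive harmonic function. Let $\mathcal H$ be the set of these limits.

**Lemma 1.** *Suppose that $L_n^{1/n}\to\infty$ and that, for large $n$, $U_n$ contains a circle $|z|=\rho_n$, where $\rho_n\to\infty$. Then (P1) holds and $f^n(U)=U_n$.*

*Proof.* Suppose $U_m=U_{m+q}$ with $q\ge1$. Harnack's inequality in $U_m$, applied at $f^m(z_0)$ and $f^{m+q}(z_0)$, gives $L_{n+q}\le CL_n$ for large $n$. This contradicts $L_n^{1/n}\to\infty$, so $U$ is wandering.

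Hence $U_n$ misses the circles $|z|=\rho_k$ for large $k$, and so it is bounded. Since $f(\partial U_n)\subset J(f)$, the map $f:U_n\to U_{n+1}$ is proper, and thus onto. ∎

**Lemma 2.** *Suppose $h_n\to h$ along a subsequence, with $h$ non-constant. If $V\subset U$ is a domain and $[\alpha,\beta]\subset h(V)$, then $f^n(V)\supset\mathcal A[\alpha L_n,\beta L_n]$ for all large $n$ in the subsequence.*

*Proof.* By compactness it suffices to treat a small interval about $h(z_1)$, for each $z_1\in V$. On a disc $D\Subset V$ about $z_1$, write $f^n=e^{i\vartheta_n}\exp(L_nH_n)$, where $H_n$ is holomorphic and $\vartheta_n$ and $H_n(z_1)$ are real.

Since $\operatorname{Re}H_n=h_n$, the $H_n$ converge locally uniformly along the subsequence to a non-constant function whose value at $z_1$ is $h(z_1)$. By Rouché's theorem there is $\rho>0$ such that $H_n(D)$ eventually contains the square $|\operatorname{Re}w-h(z_1)|\le\rho$, $|\operatorname{Im}w|\le\rho$. The claim follows once $\rho L_n\ge\pi$. ∎

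**Proof of Theorem D.** Let $h_{n_k}\to h$ and $h_{m_k}\to\tilde h$. We may assume $m_k>n_k$. Take a disc $V\Subset U$ about $z_0$ and $\rho>0$ with $[1-2\rho,1+2\rho]\subset h(V)$. Put $\tau_k=L_{n_k}$ and
$$v_k=\frac{\log|f^{m_k-n_k}|}{L_{m_k}},\qquad\text{so that}\quad v_k\circ f^{n_k}=h_{m_k}.$$

By Lemma 2, for large $k$ the function $v_k$ is positive and harmonic on $\mathcal A[(1-2\rho)\tau_k,(1+2\rho)\tau_k]$. Its mean over the circle $\log|w|=s\tau_k$ is an affine function $c_k+\lambda_k(s-1)$ of $s$. Positivity gives $|\lambda_k|\le c_k/(2\rho)$.

As in [BRS, Theorem 3.1], apply Harnack's inequality to $v_k(e^\xi)$ on discs of radius $\rho\tau_k$. On each circle with $|s-1|\le\rho$, the ratio of any two values of $v_k$ is at most $(\rho\tau_k+\pi)/(\rho\tau_k-\pi)$, which tends to $1$. Hence, at every $z\in V$ with $|h(z)-1|<\rho$,
$$h_{m_k}(z)=(1+o(1))\big(c_k+\lambda_k(h_{n_k}(z)-1)\big).$$
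Taking $z=z_0$ gives $c_k\to1$, so $\lambda_k\to\lambda$ along a subsequence. Thus $\tilde h=1+\lambda(h-1)$ near $z_0$, and therefore on $U$. ∎

## 3. Propagation of annuli

We need a variant of the covering lemmas in [BRS, Section 3] and [Z2].

**Lemma 3.** *There is an absolute constant $K_0\ge1$ with the following property. Let $a<b$, and let $g$ be holomorphic and zero-free on*
$$\mathcal B[a,b]:=A(e^{a-K_0},e^{b+K_0}).$$
*If $z',z''\in\mathcal A[a,b]$ and $|g(z'')|\ge e|g(z')|$, then $g$ takes on $\mathcal B[a,b]$ every value $w$ with $|g(z')|\le|w|\le|g(z'')|$.*

*Proof.* We first claim that, for a suitable $K_0$, the following holds. If $G$ is holomorphic on $A(e^{-K_0},e^{K_0})$, omits $0$ and $1$, and satisfies $|\log|G(1)||\le1$, then $|G(z)/G(1)-1|<1/10$ on $|z|=1$.

Otherwise, take counterexamples with $K_0\to\infty$. By Montel's theorem a subsequence converges locally uniformly on $\mathbb C\setminus\{0\}$ to a holomorphic function $G$ with $G(1)\ne0$. By Hurwitz's theorem and Picard's theorem, $G(e^z)$ is constant. This is a contradiction, and the claim follows.

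Now suppose $g$ omits a value $w$ as in the statement, and put $u=\log|g/w|$. Let $z\in\mathcal A[a,b]$ satisfy $|u(z)|\le1$, and apply the claim to $\xi\mapsto g(z\xi)/w$. It shows that $g$ has winding number zero about $0$ on the circle through $z$, and that the mean of $u$ on this circle differs from $u(z)$ by less than $1/5$.

There is such a point with $u(z)=0$. Since the winding number is zero, $u$ has the same mean on all circles, and this mean has absolute value less than $1/5$. Consequently $|u|\le1$ implies $|u|<2/5$ on $\mathcal A[a,b]$. By connectedness, $|u|<2/5$ throughout $\mathcal A[a,b]$. This contradicts $u(z'')-u(z')\ge1$. ∎

Put
$$\Delta(a)=16\big(E(e^a)+1/a\big),$$
which tends to $0$ as $a\to\infty$.

**Proposition 4.** *Assume (H) and (I). There is $t_*$ with the following property. Suppose that*
$$a_0\ge t_*,\qquad 2\Delta(a_0)\le\log(b_0/a_0)\le\log2,\qquad \mathcal B[a_0,b_0]\subset F(f).$$
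*Then there are annuli $B_n=\mathcal B[a_n,b_n]$, $n\ge0$, such that*
$$B_{n+1}\subset f(B_n),\qquad \frac{a_{n+1}}{a_n}\to\infty,\qquad \log\frac{b_n}{a_n}\ge\log\frac{b_0}{a_0}-\Delta(a_0).$$

*Proof.* **Step 0: notation.** Let $\mathsf T(t)=T(e^t,f)$. This function is convex and non-decreasing, and $\mathsf T(t)/t\to\infty$. It follows that $\mathsf T(t)/t$ is eventually non-decreasing. Let $p(t)$ be the right derivative of $\mathsf T$.

For $t>0$ put $\nu(t)=\frac1t\int_0^tn(e^s,f)\,ds$. Then $\nu$ is non-negative and non-decreasing, $N(1,f)\ge0$, and
$$m(e^t,f)=\mathsf T(t)-t\nu(t)-N(1,f). \tag{2}$$

Fix a finite point $\zeta\in J(f)$, and put $Q=100+K_0+N(1,f)+\log^+|\zeta|$. Choose $t_*\ge2$ so that, for $t\ge t_*/2$, condition (H) holds at $r=e^t$, and $\mathsf T(t)/t$ is non-decreasing and at least $Q$. In this range $p(t)\ge\mathsf T(t)/t\ge Q$.

Write $E=E(e^{a_0})$ and $\Delta=\Delta(a_0)$. The hypothesis $2\Delta\le\log 2$ gives $E<1/40$ and $a_0>40$. Define recursively
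$$\varepsilon_n=\varepsilon(e^{a_n}),\qquad p_n=p(a_n),\qquad \theta_n=\min\Big\{2\varepsilon_n,\frac{\nu(b_n)}{p_n}\Big\},$$
$$\eta_0=0,\qquad \eta_n=\theta_{n-1}\frac{p_{n-1}}{p_n}\quad(n\ge1),$$
$$\alpha_n=(1-\eta_n)a_n+1,\qquad\beta_n=(1-\theta_n)b_n-1,$$
$$a_{n+1}=\mathsf T(\alpha_n),\qquad b_{n+1}=\frac{\beta_n}{\alpha_n}\,a_{n+1}.$$

**Step 1: the widths.** Put $\ell_n=\log(b_n/a_n)$. We prove by induction that
$$a_n\ge50a_{n-1}\ \ (n\ge1),\qquad \ell_0-\Delta\le\ell_n\le\ell_0. \tag{3}$$
Assume (3) up to $n$. For $k\le n$ we then have $\varepsilon_k\le E$ and $0\le\eta_k,\theta_k\le1/20$. Hence $\alpha_n\ge0.95a_n$, and $a_{n+1}\ge Q\alpha_n\ge50a_n$.

For $k\le n$ put
$$\delta_k=1-\frac{p_k}{p_{k+1}}\in[0,1),\qquad S_0=0,\qquad S_{k+1}=S_k+\delta_k.$$
Since $p_{k+1}\ge e^{\delta_k}p_k$, we have $p_k\ge100e^{S_k}$. For $1\le k\le n$, convexity gives
$$a_{k+1}=\mathsf T(\alpha_k)\ge p_{k-1}(\alpha_k-a_{k-1})\ge50e^{S_{k-1}}a_k\ge e^{S_{k+1}}a_k.$$
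Also $a_1\ge 50a_0\ge e^{S_1}a_0$. Since $S_{k+1}^2-S_k^2\le2S_{k+1}$, it follows that
$$\log(a_k/a_0)\ge S_1+\dots+S_k\ge S_k^2/2.$$

For each integer $j\ge0$, consider the indices $k$ with $2j\le S_k<2j+2$. Their $\delta_k$ have sum at most $3$, and each of them satisfies $a_k\ge a_0e^{j^2}$. Therefore
$$\sum_{k<n}\varepsilon_k\delta_k\le3E. \tag{4}$$

By the definitions,
$$\ell_k-\ell_{k+1}=\log\frac{1-\eta_k+1/a_k}{1-\theta_k-1/b_k}=\log\frac{1-\eta_k}{1-\theta_k}+\xi_k,\qquad0\le\xi_k\le\frac4{a_k}.$$
Summing over $k\le n$ and using $\eta_0=0$, we get
$$\ell_0-\ell_{n+1}=\log\frac1{1-\theta_n}+\sum_{k<n}\log\frac{1-\eta_{k+1}}{1-\theta_k}+\sum_{k\le n}\xi_k.$$
Now $\theta_k-\eta_{k+1}=\theta_k\delta_k$ lies in $[0,2\varepsilon_k\delta_k]$. Thus every term on the right is non-negative, and by (4),
$$0\le\ell_0-\ell_{n+1}\le4\varepsilon_n+4\sum_{k<n}\varepsilon_k\delta_k+\frac5{a_0}\le16E+\frac5{a_0}\le\Delta.$$
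This proves (3). Also $a_{n+1}/a_n\ge0.95\,\mathsf T(\alpha_n)/\alpha_n\to\infty$.

It remains to show that $B_n\subset F(f)$ implies $B_{n+1}\subset f(B_n)$. Assume $B_n\subset F(f)$. Then $f$ is holomorphic and omits $\zeta$ on $B_n$.

**Step 2: a small value.** For $n\ge1$ we have $b_{n-1}\le2a_{n-1}\le a_n$, and so
$$\eta_np_n=\theta_{n-1}p_{n-1}\le\nu(b_{n-1})\le\nu(a_n).$$
The inequality $\eta_np_n\le\nu(a_n)$ is trivial for $n=0$. By (2) and convexity, some $z'$ with $|z'|=e^{a_n}$ satisfies
$$\log|f(z')|\le m(e^{a_n},f)\le\mathsf T(a_n)-p_n\eta_na_n\le\mathsf T(\alpha_n-1)\le a_{n+1}-Q. \tag{5}$$

**Step 3: a large value.** Since $\ell_n\ge\Delta\ge16\varepsilon_n$, we have $(1-2\varepsilon_n)b_n\ge a_n$. We claim that some $z''\in\mathcal A[a_n,b_n]$ satisfies
$$\log|f(z'')|\ge\mathsf T((1-\theta_n)b_n)-N(1,f). \tag{6}$$

If $\theta_n=2\varepsilon_n$, apply (H) at $r=e^t$ with $t=(1-\varepsilon_n)b_n$. The annulus in (H) lies in $\mathcal A[a_n,b_n]$, and it contains a point $z''$ with
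$$\log|f(z'')|\ge(1-\varepsilon_n)\mathsf T(t)\ge\mathsf T((1-\varepsilon_n)t)\ge\mathsf T((1-\theta_n)b_n).$$

Otherwise $\nu(b_n)=\theta_np_n$. The slope of $\mathsf T$ on $[a_n,b_n]$ is at least $p_n$, so (2) gives
$$m(e^{b_n},f)=\mathsf T(b_n)-p_n\theta_nb_n-N(1,f)\ge\mathsf T((1-\theta_n)b_n)-N(1,f)>0.$$
Hence (6) holds at a point of the circle $|z|=e^{b_n}$.

By (3), $\beta_n\ge\alpha_n$. Hence $\mathsf T(\beta_n)\ge(\beta_n/\alpha_n)\mathsf T(\alpha_n)=b_{n+1}$, and (6) yields
$$\log|f(z'')|\ge\mathsf T(\beta_n+1)-N(1,f)\ge b_{n+1}+Q-N(1,f). \tag{7}$$

**Step 4: covering.** Let $w\in B_{n+1}$. By (5), (7) and the choice of $Q$,
$$|f(z')|\le|w|/100,\qquad|\zeta|\le|w|/100,\qquad|f(z'')|\ge100|w|.$$
Apply Lemma 3 to $g=f-\zeta$ and the value $w-\zeta$. It gives $w\in f(B_n)$. ∎

## 4. Proof of Theorem A

Put $K=e^{2K_0+66}$, $a_0=\log r+K_0+1$ and $b_0=a_0e^{2\Delta(a_0)}$. If $R_0$ is large, then $a_0\ge t_*$, $2\Delta(a_0)\le\log2$, and
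$$b_0\le a_0(1+4\Delta(a_0))\le(1+100E(r))\log r+K_0+65.$$
So $B_0=\mathcal B[a_0,b_0]$ has closure in $U_m$. Proposition 4 gives annuli $B_n\subset f^n(B_0)\subset U_{m+n}$.

**Proof of (P1).** The compact sets $\{z\in\overline{B_0}:f^k(z)\in\overline{B_k}\text{ for }k\le n\}$ are non-empty and nested. A point in their intersection escapes, so $U_m$ and $U$ are escaping. Harnack's inequality in $U_m$ gives $L_{m+n}\ge ca_n$ for some $c>0$ and all large $n$. Since $a_{n+1}/a_n\to\infty$, Lemma 1 applies.

**Proof of (P2).** It suffices to treat $m=0$. Indeed, if $h$ is the limit on $U_m$ with base point $f^m(z_0)$, then $h\circ f^m$ is the limit on $U$, and it is non-constant if $h$ is.

For a positive continuous function $u$ on a compact set $X$, put
$$\omega(u,X)=\log\frac{\max_Xu}{\min_Xu}.$$
Since $f^n(B_0)\supset B_n$, we have $\omega(h_n,\overline{B_0})\ge\Delta(a_0)>0$ for large $n$. So every element of $\mathcal H$ is non-constant.

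Let $h,\tilde h\in\mathcal H$. Let $D\Subset U$ be a disc with $\omega(h,\overline D)<\log2$, and take $\alpha<\beta$ in the open interval $h(D)$. Lemma 2, applied to a slightly larger interval, gives arbitrarily large $n$ with $f^n(D)\supset\mathcal B[\alpha L_n,\beta L_n]$. Starting Proposition 4 from this annulus, we obtain
$$\omega(h_{n+k},\overline D)\ge\log(\beta/\alpha)-\Delta(\alpha L_n)\qquad\text{for all }k\ge0.$$
Let $n+k\to\infty$ along a subsequence defining $\tilde h$. Then let $n\to\infty$, and finally let $\alpha,\beta$ tend to the endpoints of $h(D)$. This gives $\omega(\tilde h,\overline D)\ge\omega(h,\overline D)$.

Dividing by the diameter of $D$ and shrinking $D$ to its centre gives $|\nabla\log\tilde h|\ge|\nabla\log h|$. By symmetry, equality holds on $U$. By Theorem D, $\nabla\tilde h=\lambda\nabla h$ for a constant $\lambda$. Therefore $\tilde h=|\lambda|h$ on the dense set where $\nabla h\ne0$, and hence on $U$. Evaluating at $z_0$ gives $\tilde h=h$. Thus $\mathcal H$ has exactly one element, which proves (P2).

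**Proof of (P3).** We may assume that $V$ is a disc about $z_0$. Choose $\alpha\in(0,1)$ with $[1-\alpha,1+\alpha]\subset h(V)$. Lemma 2 gives the first assertion. For the second, fix a large $n$ and start Proposition 4 from $\mathcal B[L_n,(1+\alpha/2)L_n]\subset f^n(V)$. ∎

**Remark (fast-growing functions).** We used only that $E$ is non-increasing, tends to $0$, dominates $\varepsilon$, and satisfies (4). Put $\rho_0=r$ and $\rho_{j+1}=\exp T(\sqrt{\rho_j},f)$. Since $a_{k+1}\ge\mathsf T(a_k/2)$, the function $E_f(r)=\sum_j\varepsilon(\rho_j)$ has all four properties, provided it is finite for large $r$. In that case Theorem A holds with $E_f$ in place of $E$, without assuming (I).

For example, if $f$ has positive lower order, then $\rho_{j+1}\ge\exp(\rho_j^\mu)$ for some $\mu>0$. We may then take $\varepsilon(r)=1/\log\cdots\log r$, with any fixed number of logarithms.

## 5. The examples

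The examples are infinite products, in the tradition of Baker [B]. Take *nodes* $0<\xi_1<\xi_2<\cdots$ with gaps at least $1$, and non-zero integer *weights* $m_j$. Put
$$f(z)=\prod_j\Big(1+(ze^{-\xi_j})^{|m_j|}\Big)^{\operatorname{sgn}m_j},\qquad\varphi(t)=\sum_jm_j(t-\xi_j)^+ .$$
The product defines a transcendental meromorphic function with $f(0)=1$. Since $T(r,f)=T(r,1/f)\ge N(r,1/f)$,
$$N(e^t,f)=\sum_{m_j<0}|m_j|(t-\xi_j)^+,\qquad T(e^t,f)\ge\sum_{m_j>0}m_j(t-\xi_j)^+. \tag{8}$$
If $t=\log|z|$ is at distance at least $s\ge1$ from every node, then
$$\big|\log|f(z)|-\varphi(t)\big|\le\sum_j2e^{-|t-\xi_j|}\le7e^{-s}<3. \tag{9}$$

### Proof of Theorem B

**Construction.** Put $\rho=1/(8\sigma)$, $c=\rho/200$, $t_0=1$ and $t_1=2/c$. Signs $s_n=\pm1$ will be chosen below. Given $t_n$ with $n\ge1$, put
$$\varepsilon_n=\min\{c,\varepsilon(e^{6t_n})\},\qquad k_n=2^{n+3}\lceil1/\varepsilon_n\rceil.$$
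Place a node of weight $k_n$ at $3t_{n-1}$ and a node of weight $s_n2^n$ at $\rho t_n$. Define
$$d_n=\sum_{j=1}^n(k_j+s_j2^j),\qquad t_{n+1}=\sum_{j=1}^n\big(k_j(t_n-3t_{j-1})+s_j2^j(t_n-\rho t_j)\big).$$

Suppose inductively that $t_j\ge2^jt_{j-1}/c$ for $1\le j\le n$. Then $k_{j+1}\ge2k_j$ for $j<n$, so $k_n/2\le d_n\le3k_n$. Moreover,
$$|t_{n+1}-d_nt_n+s_n\rho2^nt_n|\le7k_nt_{n-1}.$$
Put $\kappa_n=d_nt_n/t_{n+1}$ and $q_n=\rho2^n/d_n$. Then
$$|\kappa_n^{-1}-(1-s_nq_n)|\le14c2^{-n},\qquad \rho\varepsilon_n/48\le q_n\le\rho\varepsilon_n/4.$$
In particular $1/2\le\kappa_n\le2$, and
$$2^{n+1}/c\le t_{n+1}/t_n\le96\cdot2^n/\varepsilon_n. \tag{10}$$
This continues the induction, and shows that the nodes are increasing with gaps at least $1$. With $\gamma_n=|\log(1-s_nq_n)|$, we also obtain
$$|\log\kappa_n-s_n\gamma_n|\le28c2^{-n},\qquad\rho\varepsilon_n/96\le\gamma_n\le c. \tag{11}$$

**Condition (N).** Let $6t_{n-1}\le t\le6t_n$. By (8), $N(e^t,f)\le2^{n+1}t$ and $T(e^t,f)\ge k_nt/2$. Their ratio is at most $\varepsilon_n\le\varepsilon(e^t)$.

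**The sum $\sum\gamma_n$ diverges for every choice of signs.** Put $\varepsilon_n^*=\min\{c,\varepsilon(\exp\exp(n^2))\}$. Since (I) fails, $\sum\varepsilon_n^*=\infty$. The sum still diverges when restricted to those $n$ with $\varepsilon_n^*\ge n^{-2}$. Take such an $n$, so large that $6t_1(96\cdot2^nn^2)^n\le e^{n^2}$.

If $j\le n$ and $t_j\le t_1(96\cdot2^nn^2)^{j-1}$, then $6t_j\le e^{n^2}$, and so $\varepsilon_j\ge\varepsilon_n^*\ge n^{-2}$. By (10), the corresponding bound then holds for $t_{j+1}$. Induction on $j$ gives $\varepsilon_n\ge\varepsilon_n^*$. Thus $\sum\varepsilon_n=\infty$, and (11) gives $\sum\gamma_n=\infty$.

**Choice of signs.** Put $G_n=\sum_{j<n}s_j\gamma_j$ and $\Lambda_n=\prod_{j<n}\kappa_j$.

In case (a), take all $s_n=-1$. Then $\Lambda_n\to0$.

In case (b), use the sign $-1$ until $G_n\le-\rho/2$, then $+1$ until $G_n\ge0$, and repeat. Each run ends because $\sum\gamma_n=\infty$, and $-\rho/2-c\le G_n\le c$ for all $n$. By (11), $|\log\Lambda_n-G_n|\le28c<\rho/4$. So $(\Lambda_n)$ has two distinct positive limit points.

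In both cases,
$$\Lambda_n/\Lambda_m\le e^{\rho/2+30c}\le1+\rho\qquad(n\ge m). \tag{12}$$

**Dynamics.** On $[\rho t_n,3t_n]$ we have $\varphi(t)=t_{n+1}+d_n(t-t_n)$. Suppose $\log|z|=(1+u)t_n$ with $|u|\le1-2\rho$. By (9),
$$\log|f(z)|=(1+u')t_{n+1},\qquad\text{where }|u'-\kappa_nu|\le3/t_{n+1}. \tag{13}$$

Let $C_m=A(e^{4\rho t_m},e^{(2-4\rho)t_m})$. For $z\in C_m$, write $\log|f^{n-m}(z)|=(1+u_n)t_n$, so that $|u_m|<1-4\rho$. Induction using (12) and (13) gives
$$|u_n|\le(1+\rho)\Big(|u_m|+\sum_{j\ge2}\frac3{t_j}\Big)\le(1+\rho)|u_m|+2c\le1-2\rho.$$
So $C_m$ lies in an escaping Fatou component.

For $z_0=e^{t_1}$ we have $|u_n|\le2c$, and hence $f^{n-1}(z_0)\in C_n$. Let $U$ be the component containing $C_1$. By Lemma 1, $U$ is wandering and $f^{n-1}(U)\supset C_n$. These annuli are wide enough, because $(2-4\rho)/(4\rho)=4\sigma-1>\sigma$.

For $z\in C_1$, (13) gives
$$\Big|\frac{u_{n+1}}{\Lambda_{n+1}}-\frac{u_n}{\Lambda_n}\Big|\le\frac3{t_{n+1}\Lambda_{n+1}}=\frac3{t_1d_1\cdots d_n}.$$
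Hence $u_n(z)/\Lambda_n$ converges to a limit $v(z)$ with $|v(z)-u_1(z)|\le2c$. In particular $v$ is non-constant. Finally,
$$h_{n-1}(z)=\frac{1+u_n(z)}{1+u_n(z_0)}.$$

In case (a) this tends to $1$ on $C_1$. So every element of $\mathcal H$ is identically $1$, and $h_n\to1$ on $U$.

In case (b), each limit point $\Lambda$ of $(\Lambda_n)$ gives the subsequential limit $(1+\Lambda v(z))/(1+\Lambda v(z_0))$. When $v(z)\ne v(z_0)$, distinct values of $\Lambda$ give distinct limits. ∎

### Proof of Theorem C

**Construction.** Put $t_0=k_0=1$ and $x_1=2$. Given $t_n$ with $n\ge1$, put
$$\varepsilon_n=\varepsilon(e^{4t_n}),\qquad w_n=\varepsilon_nt_n/16,\qquad y_n=t_n-w_n,\qquad x_{n+1}=t_n+w_n.$$
Choose $t_1$ with $w_1\ge8$. Recursively, choose an integer $k_n\ge8k_{n-1}/\varepsilon_n$ such that
$$t_{n+1}:=t_n-1+\sum_{j=1}^nk_j(y_j-x_j)$$
satisfies $t_{n+1}\ge10nt_n$ and $w_{n+1}\ge8w_n$.

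This choice is possible. As $k_n$ increases, $t_{n+1}$ runs through an increasing arithmetic progression. So for any large $\tau$ we can arrange $\tau/2\le4t_{n+1}\le\tau$. Then $w_{n+1}\ge\tau\varepsilon(e^\tau)/128$, and the right side is unbounded by hypothesis.

Take a node of weight $1$ at $1$, nodes of weight $k_n$ at $x_n$, and nodes of weight $-k_n$ at $y_n$.

**Condition (N).** Let $4t_{n-1}\le t\le4t_n$. Then $t-x_n\ge t/2$ and $t<y_{n+1}$. If $t\ge y_n$, then also $2w_n\le\varepsilon_nt/4$. By (8),
$$
\begin{aligned}
N(e^t,f)&\le2k_{n-1}t+\tfrac14\varepsilon_nk_nt+k_n(t-x_{n+1})^+\\
&\le\varepsilon_n\big(k_n(t-x_n)+k_{n+1}(t-x_{n+1})^+\big)\le\varepsilon(e^t)\,T(e^t,f).
\end{aligned}
$$

**Dynamics.** We have $\varphi(t_n+u)=t_{n+1}+u$ for $|u|\le w_n$, and $\sum_n7e^{-w_n/2}<1$. Put $C_m=\{z:|\log|z|-t_m|<w_m/4\}$. By (9) and induction, every $z\in C_m$ satisfies
$$\big|\log|f^{n-m}(z)|-t_n\big|<\big|\log|z|-t_m\big|+1\le w_n/2\qquad(n\ge m). \tag{14}$$
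So each $C_m$ lies in an escaping component, and $z_0=e^{t_1}$ satisfies $f^{n-1}(z_0)\in C_n$. By Lemma 1, the component $U\supset C_1$ is wandering and $f^{n-1}(U)\supset C_n$. Since $C_n\supset A(e^{t_n},e^{t_n+w_n/4})$ and $w_n\to\infty$, this gives the stated annuli.

It remains to control all points of $U$. Choose a zero $\zeta_n$ of $f$ of modulus $e^{t_n+w_n}$ and a pole $\pi_n$ of modulus $e^{t_n-w_n}$. On any domain $V\Subset U$, the functions $f^{n-1}/\zeta_n$ and $\pi_n/f^{n-1}$ omit $0,1,\infty$ for large $n$, because the iterates are finite and eventually non-zero there. Both sequences tend to $0$ at $z_0$. By the theorems of Montel and Hurwitz, both tend to $0$ throughout $U$.

So each $z\in U$ satisfies $|\log|f^{n-1}(z)|-t_n|\le w_n-1$ for some $n$. By (9),
$$|\log|f^n(z)|-t_{n+1}|<w_n+2\le w_{n+1}/4,$$
that is, $f^n(z)\in C_{n+1}$. By (14), the sequence $\log|f^k(z)|-t_{k+1}$ is bounded as $k\to\infty$. Since $z\in U$ was arbitrary, all the ratios $|f^k(a)/f^k(b)|$ are bounded. ∎

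### Proof of Theorem E

**Construction.** Put $k_n=10^{n+3}$, $x_1=10$, $y_1=10^5$, and
$$M_n=y_n-x_n,\qquad x_{n+1}=y_n+3,\qquad y_{n+1}=k_n(M_n-2).$$
By induction, $x_n+3\le10^{-n-1}y_n$, $y_n\ge10k_n$ and $y_{n+1}\ge k_ny_n/2$.

Place weights $k_n$, $-k_n(M_n+1)$ and $k_nM_n$ at $x_n$, $y_n$ and $y_n+1$ respectively. Then $\varphi(t)=k_n(t-x_n)$ on $[x_n,y_n]$. Also $\varphi=0$ on $(-\infty,x_1]$ and on each $[y_n+1,x_{n+1}]$.

By (9), $|f|<e^3$ on the disc $|z|\le e^3$ and on each circle $\log|z|=x_n-1$. So points on these circles have bounded orbits. Also $m(e^{x_n-1},f)\le3$, which gives $\delta(\infty,f)=0$.

**The wandering domain.** Suppose $\log|z|=vy_n$ with $1/4\le v\le3/4$. By (9), $\log|f(z)|=v'y_{n+1}$ with
$$|v'-v|\le\frac{x_n+3}{y_n-x_n-2}\le2\cdot10^{-n-1}.$$
These errors have sum less than $0.03$. Hence $A(e^{0.4y_n},e^{0.6y_n})$ lies in an escaping component $W_n$, and $f(W_n)\subset W_{n+1}$. By Lemma 1, $U=W_1$ is wandering.

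Since $W_n$ misses the circles with bounded orbits, it lies in $\{x_n-1<\log|z|<y_n+2\}$. By (9):

* on the circle $\log|z|=x_n+1$, we have $\log|f|<k_n+3<x_{n+1}-1$;
* on the circle $\log|z|=y_n-1$, we have $\log|f|>y_{n+1}+k_n-3>y_{n+1}+2$.

These two circles are therefore mapped outside $W_{n+1}$. Hence $W_n\subset D_n:=\mathcal A[x_n+1,y_n-1]$, an annulus on which $f$ has no zeros or poles.

**Connectivity.** Let $G\subset D_1$ be an open set with $\partial G\subset U$. Then $f^n(\partial G)\subset D_{n+1}$ for all $n$. The maximum and minimum principles give inductively $f^n(\overline G)\subset D_{n+1}$. So $G\subset F(f)$, and hence $G\subset U$.

The points $0$ and $\infty$ lie in different components of $\widehat{\mathbb C}\setminus U$, and these two components cover $\widehat{\mathbb C}\setminus D_1$. A third component would lie in a relatively open and closed subset of $\widehat{\mathbb C}\setminus U$ disjoint from the first two. A small neighbourhood of that subset would be a set $G$ as above with $G\not\subset U$, which is impossible.

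So $U$ is doubly connected. Its boundary is the union of two non-degenerate continua, and is therefore uniformly perfect. ∎
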